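# The Distributed Complexity of Minimum Spanning Trees in Geometric Inhomogeneous Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to polylogarithmic factors, how many CONGEST rounds are needed to compute a minimum spanning tree or a minimum cut in a Geometric Inhomogeneous Random Graph (GIRG). For dimension $d$, power-law exponent $2<\tau<3$ and inverse temperature $\alpha\in(1,\infty]$, the answer is $n^\zeta$, where
$$\zeta=\max\Big\{0,\ \frac1d-\frac1{d^2\mu}\Big\},\qquad \mu=\min\{\tau-2,\ \alpha-1\}.$$

The problems therefore take polylogarithmic time if $d\mu\le1$, which covers hyperbolic random graphs at every temperature below one. They take polynomial time if $d\mu>1$, although the diameter remains polylogarithmic.

The algorithm is given neither positions nor weights. It recovers a hierarchy of clusters from degrees and common neighbours, and routes through this hierarchy at nearly optimal congestion. The lower bound holds even if every vertex knows the whole graph.

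## 1 Introduction.

In the CONGEST model, the vertices of a network communicate in synchronous rounds, and each edge carries $O(\log n)$ bits per round. A minimum spanning tree (MST) of a network of diameter $D$ can be computed in $\tilde O(D+\sqrt n)$ rounds [16], and some networks of logarithmic diameter require $\tilde\Omega(\sqrt n)$ rounds [24, 8]. (A tilde hides factors polylogarithmic in $n$.) These hard networks are built for the purpose. One would like to know whether realistic networks contain similar bottlenecks, and it has been suggested that most do not [1].

GIRGs [5] are a natural place to ask this question. They have power-law degrees, clustering and small distances, and they predict the running times of several algorithms on real data [4]. Benjert, Lakis, Lengler and Ravi [2] proved that threshold GIRGs with $2<\tau<3$ have diameter $\Theta(\log n)$, and named distributed MST as a motivation. Their theorem bounds the term $D$. The term $\sqrt n$, which then dominates, is the subject of this paper.

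We first fix the model. All parameters other than $n$ are constants, and $|u-v|$ is the max-norm distance between the positions of $u$ and $v$.

**Definition 1.1 (GIRG).** Let $d\ge1$, $\lambda>0$, $2<\tau<3$ and $1<\alpha\le\infty$.

1. The vertices form a Poisson process of intensity $\lambda$ on the $d$-dimensional torus of side $L=n^{1/d}$.
2. They receive i.i.d. weights $w_v\ge1$ with $\mathbb P[w_v\ge x]=\Theta(x^{1-\tau})$.
3. Each pair $uv$ is independently an edge with a probability $p_{uv}$ depending on the two positions and weights. Put $\xi_{uv}=w_uw_v/|u-v|^d$. If $\alpha<\infty$, then $p_{uv}=\Theta(\min\{1,\xi_{uv}\}^\alpha)$. If $\alpha=\infty$, then for some constant $C$ we have $p_{uv}=\Omega(1)$ when $\xi_{uv}\ge C$, and $p_{uv}=0$ when $\xi_{uv}\le 1/C$.

**Remark 1.2.** The case $\alpha=\infty$ contains the threshold model of [2] and its percolated version. Hyperbolic random graphs with a Poisson number of vertices are GIRGs with $d=1$ [5]. Their weights are truncated, which is harmless because we use the lower bound in item 2 only for $x=O(\sqrt n)$.

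The network is the largest component of the graph. A vertex knows its $O(\log n)$-bit identifier, its incident edges and their inputs, $n$, and the constants of the model. As usual, local computation is free. Inputs are chosen by an adversary who sees the graph.

We consider four problems. In the first three, edges have polynomially bounded positive integer *costs*.

- *MST:* each vertex learns its incident edges in a minimum spanning tree.
- *Minimum cut:* each vertex learns the exact cost of a minimum cut.
- *Shortest paths:* each vertex learns its distance from a source within a factor $1+\varepsilon$, for fixed $\varepsilon>0$.
- *Connectivity:* some edges are marked, and each vertex learns whether they form a connected spanning subgraph.

These problems are tied to the following graph parameter.

**Definition 1.3 ([9, 14]).** The *shortcut quality* of $G$ is the least $q$ with this property. For all disjoint connected vertex sets $P_1,P_2,\dots$ there are subgraphs $F_1,F_2,\dots$ such that each $G[P_i]\cup F_i$ has diameter at most $q$, and each edge lies in at most $q$ of the $F_i$.

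**Previous works.** Polylogarithmic diameter for GIRGs was proved in [6], and logarithmic diameter in the threshold case in [23] for hyperbolic graphs and in [2] for all $d$. Distributed algorithms on hyperbolic random graphs have been studied for colouring and symmetry breaking [20, 17, 21], which are local problems.

For global problems, faster algorithms are known when there are no dense minors [9, 10] or when random walks mix rapidly [11]. GIRGs have polynomially large cliques and sublinear separators, so they belong to neither class. When the topology is known, shortcut quality $q$ characterizes the complexity of MST up to polylogarithmic factors [14]. When it is unknown, $\mathrm{poly}(q)\,n^{o(1)}$ rounds suffice [13]. To our knowledge, $q$ had not been determined for GIRGs or hyperbolic random graphs, and no polylogarithmic algorithm or polynomial lower bound for MST on them was known.

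Several ingredients of the proof are borrowed. Pairing cubes of volume $V$ with weights near $\sqrt V$ follows [23, 2]. The clusters resemble Christ's cubes [7]. Routing through random points of nested clusters goes back to Valiant and Brebner [27] and Räcke [25], and the recursion for long edges adapts Biskup's [3]. The lower bound uses the simulation method of [8]. The competition between short and long edges across a surface, which produces the threshold $d\mu=1$, also appears in the study of cluster sizes [15].

**Organization.** Section 2 develops the algorithm in the simplest parameter range, Section 3 extends it to all parameters, and Section 4 gives the lower bound. Two probabilistic lemmas are proved in Appendix A. We write *whp* for probability $1-o(1)$. Together, the sections establish the following.

**Theorem 1.4.** *Let $\mu=\min\{\tau-2,\alpha-1\}$ and $\zeta=\max\{0,\,1/d-1/(d^2\mu)\}$. Whp the largest component of a GIRG has the following properties.*

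- *On every input, a randomized algorithm solves MST, minimum cut and connectivity whp in $\tilde O(n^\zeta)$ rounds, and shortest paths in $n^{\zeta+o(1)}$ rounds.*
- *If $\zeta>0$, each of the four problems requires $\tilde\Omega(n^\zeta)$ rounds. This holds with error probability $1/3$ and shared randomness, even if all vertices know the graph with its positions and weights.*
- *The shortcut quality is $\tilde\Theta(n^\zeta)$.*

*Proof.* Combine Corollary 3.4 and Theorem 4.2. ∎

For example, MST on two-dimensional threshold GIRGs takes polylogarithmic time exactly when $\tau\le5/2$. For all parameters, $\zeta\le\mu/4<1/4$.

## 2 Upper bound: $\alpha\ge\tau-1$ and $\tau\le2+1/d$.

The restriction in the title is used only in the last subsection. Everything before that holds for all parameters and is reused in Section 3.

The plan is as follows. Computing an MST reduces to exchanging packets between the ends of disjoint paths. Only a limited number of disjoint paths can leave a cube. At each scale, we build a way of moving packets whose capacity matches this number.

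Put $Q=n^\zeta$, and note that $0<\mu<1$. After rescaling space by a constant factor, there are constants $c,C>0$ such that
$$p_{uv}\ge c\ \text{ if }\xi_{uv}\ge1,\qquad p_{uv}\le C\min\{1,\xi_{uv}\}^{1+\mu}.\tag{1}$$
If $\alpha<\tau-1$, then also $p_{uv}\ge c\min\{1,\xi_{uv}\}^{1+\mu}$. We write *wop* (with overwhelming probability) for probability $1-n^{-\omega(1)}$.

The scales are
$$r_j=B^jr_0,\qquad V_j=r_j^d,\qquad \omega_j=\sqrt{V_j},\qquad m_j=V_j\,\omega_j^{1-\tau}=V_j^{(3-\tau)/2}.$$
Here $r_0$ is a fixed power of $\log n$ with $m_0\ge\log^{d+6}n$, and $B$ is an integer constant chosen below. Let $J$ be the largest integer with $r_{J+5}\le L$.

For constants $\gamma_1<\gamma_2$, let $H_j$ be the set of vertices with degree in $[\gamma_1\omega_j,\gamma_2\omega_j]$, and put $H_{-1}=\emptyset$. Members of $H_j$ are *$j$-hubs*, and $0$-hubs are *terminals*. A vertex $u\in H_{j-1}\cup H_j$ *sees* $a\in H_j$ if at least an $\eta$-fraction of the neighbours of $u$ in $H_j$ are adjacent to $a$. Finally, let
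$$\operatorname{cap}(r)=r^{d-1}+r^{d(1-\mu)}.$$

**Lemma 2.1.** *There are constants $\gamma_1,\gamma_2,\eta>0$ and an integer $K\ge1$, independent of $B$, such that wop the following hold for all $j\le J+4$.*

(a) *Every $j$-hub has weight between $\omega_j$ and $O(\omega_j)$. Vertices of weight below $\omega_0$ have degree at most $\gamma_2\omega_0$. Every vertex $v$ has $O(w_v\omega_j^{2-\tau}+\log^2n)$ neighbours in $H_j$.*

(b) *Every cube $\Phi$ of side at least $r_j/\log n$ contains $\Theta(\operatorname{vol}(\Phi)\,\omega_j^{1-\tau})$ $j$-hubs. Given one or two vertices $v$ with $w_v\omega_j\ge|v-x|^d$ for all $x\in\Phi$, a constant fraction of these hubs is adjacent to all the given vertices.*

(c) *A vertex $u\in H_{j-1}\cup H_j$ sees $a\in H_j$ if $|u-a|\le r_j/2$, and only if $|u-a|\le Kr_j$.*

(d) *Let $\Phi,\Phi'$ be cubes of side at least $r_0$, and let $\Pi$ be the product of their volumes. There are $\tilde O(1+\Pi V_j^{-1-\mu})$ edges of length at least $r_j$ between their terminals. If $\alpha<\tau-1$, the cubes are disjoint, their union has diameter $\rho$, and $\Pi\ge\rho^{d(1+\mu)}V_0^3$, then some edge joins their terminals.*

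(e) *The edges with exactly one endpoint in a cube of side $r\ge1$ have a vertex cover of size $\tilde O(\operatorname{cap}(r))$.*

Most vertices are not terminals, so they need a way to reach one. Put $s_0=V_0^2=\tilde O(1)$.

**Lemma 2.2.** *In $\tilde O(1)$ rounds, wop, one can compute a set of* anchored *vertices, and for each of them an* access walk *of length $\tilde O(1)$ to a terminal. Every vertex is visited $\tilde O(1)$ times by these walks, and every connected set of $s_0$ vertices contains an anchored vertex.*

Both lemmas are proved in Appendix A. From now on we assume their conclusions.

### Recovering the geometry.

Property (c) is a distance test that needs no coordinates. We use it to build a substitute for a dyadic tessellation. Set
$$k=8K+18,\qquad R=2(k+1)K,\qquad B=100RK.$$

**Lemma 2.3.** *In $\tilde O(1)$ rounds, wop, one can compute nested partitions of the terminals into* $j$-clusters*, for $0\le j\le J$, a centre $z_X\in H_j$ for each $j$-cluster $X$, and a graph $\Gamma_j$ on the $j$-clusters, with the following properties.*

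(a) *$X$ contains all terminals within distance $r_j$ of $z_X$, and none beyond distance $Rr_j$. Centres of level $j$ are more than $r_j$ apart, and every point is within $Rr_j$ of one.*

(b) *Distinct clusters $X,X'$ are adjacent in $\Gamma_j$ if $|z_X-z_{X'}|\le5Rr_j$, and only if $|z_X-z_{X'}|\le21RKr_j$.*

(c) *The centre $z_X$ is joined by* links *to the centres of its children (to its terminals if $j=0$) and to the centres of its $\Gamma_j$-neighbours. A link is a walk of $O(1)$ edges, each with an endpoint within $O(r_j)$ of $z_X$. Every edge lies on $\tilde O(1)$ links.*

(d) *The terminals are numbered so that each cluster is an interval.*

*Proof.* Each $j$-hub becomes a *landmark* of level $j$ with probability $\log^3n/m_j$. By Lemma 2.1(a,b), wop every cube of side $r_j/10$ contains at least one and at most $\tilde O(1)$ landmarks, and every $j$-hub is adjacent to $\tilde O(1)$ of them.

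Each $j$-hub sends its list of adjacent landmarks to all its neighbours. Every vertex of $H_{j-1}\cup H_j$ then knows which landmarks it sees, and a common neighbour with each. By Lemma 2.1(c), it sees at least one.

Let $\Lambda_j$ join two landmarks if either sees the other. This graph has degree $\tilde O(1)$. Each of its edges is a two-edge path in $G$ between landmarks, so a round on $\Lambda_j$ takes $\tilde O(1)$ rounds on $G$. Following the segment from $a$ to $a'$ in steps of length at most $r_j/4$ gives the second inequality in
$$\frac{|a-a'|}{Kr_j}\le \operatorname{dist}_{\Lambda_j}(a,a')\le\frac{4|a-a'|}{r_j}+1,\tag{2}$$
and Lemma 2.1(c) gives the first.

Using Luby's algorithm [19], choose as centres a maximal set of landmarks at mutual $\Lambda_j$-distance greater than $k$. Assign each landmark to a nearest centre in $\Lambda_j$. Each centre of level $j-1$, or each terminal if $j=0$, picks a landmark that it sees and becomes a child of that landmark's centre. A cluster consists of the terminals descending from a centre.

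A child is within $(k+1)Kr_j$ of its parent. Summing over levels gives the radius $Rr_j$. Separation and covering follow from (2) and maximality.

Now let $x$ be a terminal within $r_j$ of a centre $z$. Its ancestor $u$ of level $j-1$ (or $x$ itself, if $j=0$) is within $r_j$ of $x$, since $B\ge R$. The landmark picked by $u$ is within $(K+2)r_j$ of $z$, so its $\Lambda_j$-distance from $z$ is at most $4K+9=k/2$. It is therefore assigned to $z$. This proves (a).

Make two clusters adjacent when their centres have $\Lambda_j$-distance at most $20R+1$. Then (b) follows from (2).

The links are the walks just used. Each of their edges is incident to the child or to a landmark on the walk. Only $\tilde O(1)$ links of level $j$ belong to centres within $O(r_j)$ of a given point, which proves (c).

The graph $\Gamma_J$ has $O(1)$ vertices and is connected by (a) and (b). Order its vertices by identifier, sum the cluster sizes up the links, and distribute intervals down. This gives (d). ∎

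We will use the following consequences freely.

- A $j$-cluster has $\Theta(V_j\omega_0^{1-\tau})$ terminals.
- A ball of radius $O(r_j)$ meets $O(1)$ $j$-clusters, and these are at mutual $\Gamma_j$-distance $O(1)$.
- Terminals in distinct non-adjacent $j$-clusters are more than $r_j$ apart.
- By Lemmas 2.2 and 2.3, one component contains all terminals and has diameter $\tilde O(1)$. All other components have fewer than $s_0$ vertices.

Write $X_j(x)$ for the $j$-cluster of a terminal $x$. The *record* of a $j$-cluster describes its neighbourhood in $\Gamma_j$ up to a sufficiently large constant radius, and its parent and children, with all their intervals. The *address* of $x$ consists of its number and the records of all $X_j(x)$. It has $\tilde O(1)$ bits, and $x$ learns it through the links in $\tilde O(1)$ rounds. A terminal chooses a uniform terminal of a known cluster by drawing a number from its interval.

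If $X_j(x)$ and $X_j(y)$ are equal or adjacent, the *tree route of level $j$* follows links from $x$ up to level $j$, across, and down to $y$. It has $O(\log n)$ edges, each with an endpoint within $O(r_j)$ of $x$.

### From transfers to spanning trees.

Tree routes are short, but they all pass through the centres. We need replacements that spread the traffic.

**Definition 2.4 (Transfer).** A *$j$-transfer* is a randomized forwarding rule with $\tilde O(1)$-bit headers. It brings a packet from a terminal $x$ to a terminal $y$, specified by its number, whenever $X_j(x)$ and $X_j(y)$ are equal or adjacent. Every edge used must have an endpoint within $O(r_j)$ of $x$.

Its *length* is the maximum number of edges on a route. Its *load* is the maximum expected number of traversals of an edge, when $x$ and $y$ are independent and uniform in two given equal or adjacent $j$-clusters. It is *good* if its length is $\tilde O(Q)$ and its load is $\tilde O(Q/\operatorname{cap}(r_j))$.

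Bounds on expected traffic suffice because of the random delay technique [18].

**Observation 2.5.** *Suppose polynomially many packets of $\tilde O(1)$ bits follow independent random routes of length at most $T$, and each edge is traversed at most $T$ times in expectation in total. Then wop all packets can be delivered in $\tilde O(T)$ rounds.*

*Proof.* Delay each packet by an independent uniform number of steps in $\{1,\dots,T\}$, and then move it one edge per step. The number of packets on a given edge in a given step is a sum of independent indicators with total mean at most $1$. It is wop $O(\log^2n)$, so each step takes $\tilde O(1)$ rounds. ∎

**Lemma 2.6.** *Suppose good $j$-transfers are available for all $j\le J$. Consider pairs $(s,t)$ of terminals that can be joined by walks, of any length, such that every vertex lies on $\tilde O(1)$ of the walks. If each $s$ knows the address of its $t$, then wop one packet per pair can be delivered in $\tilde O(Q)$ rounds.*

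*Proof.* Let $h$ be the least level at which the clusters of $s$ and $t$ are equal or adjacent, or $h=J$ if there is none. Choose independent uniform terminals $x_j\in X_j(s)$ and $y_j\in X_j(t)$. Send the packet along
$$s,\ x_0,\ x_1,\dots,x_h,\ y_h,\dots,y_1,\ y_0,\ t.$$
The first and last legs are tree routes of level $0$.

For the leg from $x_j$ to $x_{j+1}$, condition on the $j$-cluster containing $x_{j+1}$, in which $x_{j+1}$ is then uniform. Join $X_j(s)$ to this cluster by a path of length $O(1)$ in $\Gamma_j$. Choose a fresh uniform terminal in each intermediate cluster, and use one $j$-transfer per step. Treat the leg from $y_{j+1}$ to $y_j$ in the same way, and the middle leg likewise at level $h$. Thus the packet makes $O(1)$ $j$-transfers for each $j\le h$, all within $O(r_j)$ of $s$ or $t$.

Fix an edge $e$ and a level $j\ge1$. A packet that can use $e$ in a $j$-transfer has $s$ or $t$ in one of $O(1)$ cubes of side $r_{j-1}$. Since $h\ge j$, we have $|s-t|>r_{j-1}$, so the walk joining $s$ and $t$ leaves that cube. It therefore meets the vertex cover from Lemma 2.1(e). Hence there are $\tilde O(\operatorname{cap}(r_j))$ such packets, and they traverse $e$ $\tilde O(Q)$ times in expectation.

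At level $0$, only $\tilde O(1)$ packets can use $e$, since a cube of side $O(r_0)$ contains $\tilde O(1)$ terminals. Sum over the levels and apply Observation 2.5. ∎

We now apply tree contraction [22]. Its intermediate edges represent disjoint paths, which is the hypothesis that Lemma 2.6 needs.

**Lemma 2.7.** *Suppose good transfers are available at all levels. Then wop the following tasks take $\tilde O(Q)$ rounds.*

1. *Compute a minimum spanning forest of a marked subgraph.*
2. *Given $\tilde O(1)$-bit values at the vertices and a commutative, associative operation on such values, tell each vertex the aggregate over its component in a marked subgraph.*

*Proof.* First consider task 2 for a forest $F$. We maintain a forest $F'$ on the surviving vertices, initially $F'=F$. Each edge $uv$ of $F'$ represents the $u$–$v$ path in $F$. The interiors of these paths are disjoint and contain no surviving vertex. Each interior vertex knows its two neighbours on the path.

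If a path has fewer than $s_0$ interior vertices, its ends communicate along it. Otherwise, let $u'$ and $v'$ be the first anchored interior vertices seen from $u$ and from $v$. By Lemma 2.2, they are at most $s_0$ steps from the respective ends. We maintain that $u$ knows the *label* of $v'$, and conversely. This label consists of the identifier of $v'$, its next vertex towards $v$, and the address of the terminal ending its access walk.

A packet from $u$ goes along the path to $u'$ and then along the access walk of $u'$. It is routed to the terminal of $v'$, and continues through $v'$ to $v$. The $u'$–$v'$ subpaths are disjoint. After the access walks are appended, every vertex still lies on $\tilde O(1)$ of them. By Lemma 2.6, one exchange across all edges of $F'$ takes $\tilde O(Q)$ rounds.

In each phase, every vertex of degree $1$ or $2$ in $F'$ tosses a fair coin. It is removed if it gets heads and no neighbour does. It passes its value to one neighbour, which combines it with its own.

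If the removed vertex has two neighbours, its two paths are concatenated. The two neighbours probe the first $s_0+1$ steps of the new path to find their labels, and exchange them across the two old edges. A phase thus needs $O(1)$ exchanges.

At least half of the non-isolated vertices have degree at most $2$, and each of these is removed with probability at least $1/8$. After $O(\log^2n)$ phases, wop each tree is a single vertex holding its aggregate. Replaying the phases backwards distributes the result.

For task 1, run Borůvka's algorithm, breaking ties by identifiers. Each of its $O(\log n)$ phases uses two aggregations on the current forest, one to name the components and one to find their cheapest outgoing marked edges. A further aggregation on the resulting forest solves task 2 in general. ∎

### Transfers through hubs.

A cube of side $r_j$ contains about $m_j$ $j$-hubs, and about $m_j^2=V_j^{3-\tau}$ edges lead from them to hubs a few levels higher. If $\alpha\ge\tau-1$, this number equals $V_j^{1-\mu}$. We spread the traffic over these edges.

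**Lemma 2.8.** *Let $\alpha\ge\tau-1$. After $\tilde O(1)$ rounds of preprocessing, there is for every $j\le J$ a $j$-transfer of length $\tilde O(1)$ and load $\tilde O(V_j^{\mu-1})$.*

*Proof.* For an $i$-cluster $Y$, let $S(Y)$ be the set of $i$-hubs that see $z_Y$. It contains all $i$-hubs within $r_i/2$ of $z_Y$, and none beyond $Kr_i$. Its members receive the record of $Y$ through their common neighbours with $z_Y$.

A *relay for $Y$* is an $(i+4)$-hub with at least $c'm_i$ neighbours in $S(Y)$, where $c'$ is a small constant. An $(i+4)$-hub has $O(m_i)$ neighbours in $H_i$, each of which lies in $O(1)$ sets $S(Y)$. It is therefore a relay for $O(1)$ $i$-clusters, and it announces these to its neighbours.

Let $Y$ be equal to, adjacent to, the parent of, or a child of an $l$-cluster $X$. We claim that every $l$-hub $u$ within $Rr_l$ of $z_X$ is adjacent to $\Omega(m_i)$ relays for $Y$.

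By Lemma 2.1(b), $u$ has $\Omega(m_i)$ neighbours in $H_{i+4}$ in the cube of side $r_l$ centred at $u$. By the choice of $B$, each such neighbour $z$ is within $r_{i+2}$ of the entire cube of side $r_i$ centred at $z_Y$. Moreover, $w_z\omega_i\ge\omega_{i+4}\omega_i=r_{i+2}^d$. A second application of Lemma 2.1(b) shows that $z$ is a relay for $Y$, proving the claim.

A *step to $Y$* moves the packet to a uniform neighbouring relay for $Y$, and then to a uniform neighbour of that relay in $S(Y)$. The transfer takes steps to
$$X_0(x),\dots,X_j(x),\ X_j(y),\dots,X_0(y)$$
in this order. The clusters of $y$ are read off from its number and the records. Finally, the packet goes through a common neighbour to the centre of $X_0(y)$, and along a link to $y$.

Condition on $x$ and $y$. In a step to an $i$-cluster, each choice is uniform among $\Omega(m_i)$ vertices, whatever happened before. The same holds for the preceding choice. So this step traverses a given edge with probability $O(m_i^{-2})=O(V_i^{\mu-1})$. For the first step and the final $O(1)$ edges, the bound $\tilde O(V_0^{\mu-1})$ is trivial.

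Every edge used in the step has an endpoint within $O(r_i)$ of $x$ or $y$. For a fixed edge and uniform $x,y$, this condition has probability $O(V_i/V_j)$. The load is therefore
$$\tilde O\Big(\sum_{i\le j}\frac{V_i}{V_j}\,V_i^{\mu-1}\Big)=\tilde O(V_j^{\mu-1}).\qquad∎$$

If $d\mu\le1$, then $\operatorname{cap}(r_j)=O(V_j^{1-\mu})$, so these transfers are good. Lemma 2.7 now gives a polylogarithmic MST algorithm for the parameters of this section.

## 3 Upper bound: arbitrary $\alpha$ and $\tau<3$.

Two obstacles remain. If $\alpha<\tau-1$, most long edges are *weak ties* between vertices of low weight, and the hubs alone have too little capacity. If $d\mu>1$, even all long edges together have too little capacity at the largest scales. We deal with these in turn.

### Transfers through weak ties.

Put $\theta=(1+\mu)/2<1$. In a region of volume $V$, any two clusters of volume somewhat above $V^\theta$ are joined by an edge. We store these edges in a distributed directory, and reach both the directory and the edges recursively. Stopping at volume about $V^\mu$ keeps the depth of the recursion constant.

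**Lemma 3.1.** *The conclusion of Lemma 2.8 also holds, wop, when $\alpha<\tau-1$.*

*Proof.* Let $j'$ be the least level with $V_{j'}\ge V_j^\theta V_0^2$, so that $V_{j'}\le V_j^\theta V_0^3$. Put $U=V_0^{3/(1-\theta)}$, and call $j$ *large* if $V_j>U$. For large $j$ we have $V_{j'}/U\le(V_j/U)^\theta$, and in particular $j'<j$.

Let $i(j)$ be the least level $i$ with $V_i\ge V_j^\mu U$, or $j$ if that is smaller. Then
$$V_j^\mu\le V_{i(j)}=\tilde O(V_j^\mu).$$
Starting from $j$, the map $j\mapsto j'$ reaches a level at most $i(j)$ after $O(1)$ iterations, and all earlier levels in this sequence are large.

*The directory.* Let $j$ be large. A *bridge* is an edge between terminals whose $j$-clusters have $\Gamma_j$-distance $2$, $3$ or $4$. Its length lies between $r_j$ and $O(r_j)$, and its ends recognize it by exchanging addresses. Lemmas 2.1(d) and 2.3(a) give two facts.

- Any two $j'$-clusters inside such a pair of $j$-clusters are joined by at least one and at most $\tilde O(1)$ bridges.
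- For $i\le j$, an $i$-cluster is incident to $\tilde O(1+V_i/V_j^\mu)$ bridges.

Cut the interval of each $j$-cluster into $b_j=V_j/V_{j'}$ almost equal *blocks*, indexed by $\beta=0,\dots,b_j-1$. A block meets $O(1)$ $j'$-clusters, and conversely. In a $j'$-cluster $Y$, *slot $\beta$* is the terminal at relative position $\beta/b_j$ in the interval of $Y$. For $i<j'$, the number of slots in an $i$-cluster, counted with multiplicity, is
$$O(1+b_jV_i/V_{j'})=O(1+V_i/V_j^\mu).\tag{3}$$

Consider a bridge $vv'$, in either orientation, with $j'$-clusters $Y\ni v$ and $Y'\ni v'$. It is *registered*, together with the interval of $Y'$, at slot $\beta$ of $Y$ whenever block $\beta$ of $X_j(v')$ meets $Y'$. Each bridge is registered $O(1)$ times, and each slot holds $\tilde O(1)$ bridges. We explain at the end how to carry out the registration.

*The routes.* We define $\mathrm{Route}(j,i)$ for terminals $x,y$ in equal or adjacent $j$-clusters. If $j\le i$, it is the tree route of level $j$.

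Otherwise, fix a $j$-cluster at $\Gamma_j$-distance exactly $3$ from $X_j(x)$. One exists because $\Gamma_j$ is connected and $L\ge B^5r_j$. Choose a uniform terminal $u$ in it, and *jump* from $x$ to $u$ and then from $u$ to $y$. Each jump joins $j$-clusters at distance $2$, $3$ or $4$.

For a jump from $p$ to $q$, let $Y,Y'$ be their $j'$-clusters, and let $\beta$ be the index of the block containing $q$. The packet does the following.

1. It moves to slot $\beta$ of $Y$, and reads a bridge $vv'$ from $Y$ to $Y'$.
2. It moves to $v$, and crosses the bridge.
3. It moves from $v'$ to $q$.

Each of the three moves uses $\mathrm{Route}(j',i)$.

*The load.* Fix a level $j_0$ and put $i=i(j_0)$. Let $j$ be $j_0$ or one of its iterates above. Give nonnegative masses to pairs $(x,y)$ so that each $i$-cluster contains endpoints of total mass at most $1$. We claim that under $\mathrm{Route}(j,i)$, the mass-weighted expected number of traversals of each edge is $\tilde O(1)$.

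We use induction on the depth of the recursion. This depth is $O(1)$, so a polylogarithmic loss per step is affordable. If $j\le i$, an edge is used only by pairs starting in $O(1)$ $i$-clusters, and the claim is immediate.

Let $j>i$, and recall that $V_i\ge V_j^\mu$. The mass starting in a $j$-cluster is $O(V_j/V_i)$. Hence the uniform points $u$ put mass $O(1)$ on each $i$-cluster.

If $j'\le i$, all stops of a jump lie in the $i$-clusters of its two ends. Each bridge then carries mass $O(1)$, and the induction hypothesis applies to the moves.

Suppose instead that $j'>i$. A $j'$-cluster or a block meets $O(V_{j'}/V_i)$ $i$-clusters. It contains the point $u$ of any given pair with probability $O(V_{j'}/V_j)$. One end of every jump is $u$. Therefore the jumps from a given $Y$ into a given block have total mass
$$O\Big(\frac{V_{j'}^2}{V_iV_j}\Big)=\tilde O(V_j^\mu/V_i).$$
The same bound holds for the mass through any slot or bridge, and it is $\tilde O(1)$. By (3) and the count of bridges, an $i$-cluster contains $\tilde O(V_i/V_j^\mu)$ slots and ends of bridges. So the recursive moves put endpoint mass $\tilde O(1)$ on each $i$-cluster. The induction hypothesis proves the claim.

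We take $\mathrm{Route}(j,i(j))$ as the $j$-transfer. It has length $O(\log n)$, and each of its edges has an endpoint within $O(r_j)$ of $x$. Uniform endpoints put mass $O(V_{i(j)}/V_j)=\tilde O(V_j^{\mu-1})$ on each $i(j)$-cluster, so the claim gives the required load.

*Registration.* Treat the large levels in increasing order. At level $j$, send each bridge to its slots by $\mathrm{Route}(j',i(j))$, which uses only earlier directories. Each $i(j)$-cluster sends $\tilde O(1)$ registrations. It also receives $\tilde O(1)$: this follows from (3) if $j'>i(j)$, and otherwise registrations stay in their $i(j)$-cluster. By the claim and Observation 2.5, each level takes $\tilde O(1)$ rounds. ∎

### Transfers beyond the critical scale.

Let $d\mu>1$, so that $\operatorname{cap}(r)=\Theta(r^{d-1})$. Put $\ell=L^{1/(d\mu)}$. Then
$$Q=L/\ell=\ell^{d\mu-1}.$$
The transfers constructed so far satisfy $\operatorname{cap}(r_j)\cdot\text{load}=\tilde O(r_j^{d\mu-1})$, so they are good for $r_j\le\ell$.

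Above this scale we travel sideways in steps of length about $\ell$, along evenly spread paths. Straight lines would do, but the vertices cannot recognize them. Since $Q$ is now polynomial, the centres have time to search for an equally good family of paths.

**Lemma 3.2.** *Let $d\mu>1$. After $\tilde O(Q)$ rounds of preprocessing, good transfers are available at all levels.*

*Proof.* Let $j_*$ be the largest level with $r_{j_*}\le\ell$. Let $g$ be the largest integer with $B^{g(2d+1)}\le Q$, so $g=\Theta(\log n)$. For $j>j_*$, put $i=\max\{j_*,j-g\}$ and $b=r_j/r_i$. We build a $j$-transfer from an $i$-transfer.

Fix equal or adjacent $j$-clusters $X,X'$. Let $\Gamma'$ be the part of $\Gamma_i$ inside the $j$-clusters within a sufficiently large constant $\Gamma_j$-distance of $X$. It has $O(b^d)$ vertices.

We claim that $\Gamma'$ contains a path from $Y$ to $Y'$, for every pair of $i$-clusters $Y\subseteq X$ and $Y'\subseteq X'$, such that each path has length $O(b)$ and each vertex lies on $O(b^{d+1})$ paths.

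To obtain the path, follow the segment from $z_Y$ to $z_{Y'}$ in steps of length at most $r_i$, using $O(b)$ steps. Replace each point by a centre within $Rr_i$, and erase loops. Consecutive clusters are adjacent by Lemma 2.3(b).

Suppose the path uses the centre $z$. Then the segment contains a point $z'$ within $Rr_i$ of $z$. Let $p$ be the end of the segment farther from $z'$. The other end is $z'+t(z'-p)$ for some $t\in[0,1]$, so it lies within $2Rr_i$ of the segment from $z$ to $2z-p$. There are $O(b^d)$ choices for $p$, and then $O(b)$ choices for the other end. This proves the claim.

The centre $z_X$ collects $\Gamma'$ through the links, and finds such a family by exhaustive search. It broadcasts the family, with the intervals, to all terminals of $\Gamma'$. Each link serves $O(1)$ pairs $X,X'$ per level, so this takes $\tilde O(b^{2d+1})=\tilde O(Q)$ rounds.

To transfer from $x$ to $y$, follow the path from $X_i(x)$ to $X_i(y)$. Choose an independent uniform terminal in each intermediate cluster, and use an $i$-transfer for each step. The header only needs to name the path.

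For uniform $x,y$, each path is chosen with probability $O(b^{-2d})$. A given $i$-cluster is therefore visited with probability $O(b^{1-d})$. An edge of $G$ can be used by $i$-transfers from only $O(1)$ clusters. So the length grows by a factor $O(b)$, and the load is multiplied by $O(b^{1-d})$.

After $O(1)$ such reductions we reach $j_*$. The $j$-transfer thus has length $\tilde O(r_j/\ell)=\tilde O(Q)$ and load
$$\tilde O\big(\ell^{d(\mu-1)}(\ell/r_j)^{d-1}\big)=\tilde O(Q/r_j^{d-1}).\qquad∎$$

### Final steps in bounding the running time.

Minimum cut and shortest paths follow from known reductions to the *Minor-Aggregation model* [28, 12]. A round of this model has three parts, all operating on $\tilde O(1)$-bit values. First, a chosen set of edges is contracted. Next, each resulting component aggregates values held by its vertices. Finally, each edge between components reads the two results and proposes a value to each side, and each component aggregates its proposals.

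**Theorem 3.3 ([12], [28]).** *On a connected graph with $N$ vertices and polynomially bounded costs, randomized algorithms compute whp an exact minimum cut in $\mathrm{polylog}(N)$ Minor-Aggregation rounds, and $(1+\varepsilon)$-approximate single-source distances in $N^{o(1)}$ such rounds for fixed $\varepsilon$.*

**Corollary 3.4.** *The upper bounds of Theorem 1.4 hold.*

*Proof.* Lemmas 2.8, 3.1 and 3.2 provide good transfers for all parameters, so Lemma 2.7 applies. This solves MST. For connectivity, name the marked components and check by aggregation whether some edge joins different names. A Minor-Aggregation round needs $O(1)$ aggregations and $\tilde O(1)$ further rounds, so Theorem 3.3 covers the other two problems.

For shortcut quality, take a successful run of the aggregation on spanning trees of the sets $P_i$. Let $F_i$ be the union of the routes of the packets belonging to $P_i$. Every vertex of $G[P_i]\cup F_i$ is joined within this graph to the last surviving vertex of $P_i$ by a walk of length $\tilde O(Q)$. Each edge carries $\tilde O(Q)$ packets in total, so it lies in $\tilde O(Q)$ of the $F_i$. ∎

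## 4 Lower bound.

Throughout this section $d\mu>1$, and hence $d\ge2$. The idea is that about $L^{d-1}$ disjoint connected rows cross the torus. The input can force one bit per row to travel from one side to the other. In $T$ rounds, information can get across only with the help of edges of length about $L/T$ or more, and there are about $n(L/T)^{-d\mu}$ of those. Equating the two quantities gives $T=Q$.

We will need the inequality
$$\mathbb E\min\{1,W/y\}^{1+\mu}=O\big(y^{-1-\mu}\log(2+y)\big)\qquad(y>0),\tag{4}$$
where $W$ is a vertex weight. It follows by summing $\mathbb P[W\ge x]=O(x^{-1-\mu})$ over dyadic ranges of $x$.

**Claim 4.1.** *For any deterministic $\rho=\rho(n)\ge1$, whp the edges of length at least $\rho$ have total length at most $n\rho^{1-d\mu}\log^3n$.*

*Proof.* Apply (4) to both weights in (1). Two vertices at distance $x\ge1$ are then adjacent with probability $O(x^{-d(1+\mu)}\log^2n)$. The expected total length is
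$$O\Big(n\log^2n\int_\rho^\infty x\cdot x^{-d(1+\mu)}\,x^{d-1}\,dx\Big)=O(n\rho^{1-d\mu}\log^2n).$$
Markov's inequality finishes the proof. ∎

We reduce from set disjointness. Alice and Bob hold $\sigma,\sigma'\in\{0,1\}^\kappa$ and must decide whether $\sigma_i=\sigma'_i=1$ for some $i$. This requires $\Omega(\kappa)$ bits of communication, even with shared randomness and error probability $1/3$ [26].

**Theorem 4.2.** *The lower bounds of Theorem 1.4 hold.*

*Proof.* Tessellate the torus into congruent cells of side between $r_0/4$ and $r_0/2$. By Lemma 2.1(b), two terminals in equal or touching cells have a common terminal neighbour in either cell. So the terminals in any connected union of cells induce a connected subgraph.

Let $W_A$ be the set of terminals in the slab of cells starting at first coordinate $0$. Let $W_B$ be the corresponding set for a slab containing first coordinate $L/2$. Divide the cells between these slabs, on one side of the torus, into straight rows in the first direction. Let $P_0,\dots,P_\kappa$ be the sets of terminals in the rows, so that $\kappa=\Theta((L/r_0)^{d-1})$.

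These sets are disjoint and connected. By Lemma 2.1(b), there is an edge $a_i$ from $W_A$ to the first cell of $P_i$, and an edge $b_i$ from the last cell of $P_i$ to $W_B$. Mark the following edges:

- all edges inside $W_A$, inside $W_B$ and inside each $P_i$;
- a forest attaching every other vertex of the component to exactly one of these sets;
- the edges $a_0$ and $b_0$;
- for $i\ge1$, the edge $a_i$ if $\sigma_i=0$, and the edge $b_i$ if $\sigma'_i=0$.

The marked subgraph is connected and spanning exactly when no $i$ has $\sigma_i=\sigma'_i=1$.

Put $T=\lfloor Q/\log^An\rfloor$ and $\rho=L/(10T)$. Then $\rho\ge L^{1/(d\mu)}(\log^An)/10$. For a sufficiently large constant $A$, this gives
$$n\rho^{-d\mu}\log^4n=o(\kappa).\tag{5}$$

Suppose connectivity can be solved in $T$ rounds. Let $f(v)\in[0,L/2]$ be the circular distance of the first coordinate of $v$ from $0$, and define
$$\mathcal A_t=\{v:f(v)\le0.4L-t\rho\},\qquad\mathcal B_t=\{v:f(v)\ge0.1L+t\rho\}.$$
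For $t\le T$, these two sets cover all vertices.

Alice will know the states of $\mathcal A_t$ after round $t$, and Bob those of $\mathcal B_t$. This is true at $t=0$, because the edges $b_i$ have no endpoint in $\mathcal A_0$ and the edges $a_i$ have none in $\mathcal B_0$. To simulate round $t+1$, Alice lacks only the messages sent from outside $\mathcal A_t$ into $\mathcal A_{t+1}$. Their senders lie in $\mathcal B_t$, so Bob can supply them. Alice does the same for Bob.

An edge requires such a message only if its $f$-values span an interval of length $\rho$ associated with that round. For each player, these intervals have disjoint interiors. So an edge $e$ of length $|e|$ is charged at most $2|e|/\rho$ times, and never if $|e|<\rho$.

By Claim 4.1 and (5), the players exchange $O(n\rho^{-d\mu}\log^4n)=o(\kappa)$ bits. Alice then reads the answer at a vertex of $W_A$. This contradicts the disjointness bound.

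The other problems solve connectivity with $\tilde O(1)$ additional rounds, since the diameter is $\tilde O(1)$. Let $N$ be the number of vertices in the component.

- For MST, give marked edges cost $1$ and other edges cost $2$. Check whether the tree uses an unmarked edge.
- For minimum cut, use costs $N^3$ and $1$ respectively. Check whether the cut costs at least $N^3$.
- For shortest paths, use costs $1$ and $N^2$ respectively. Check whether all estimates are at most $(1+\varepsilon)N$.

Finally, suppose the shortcut quality is at most $T$. Then each $G[P_i]\cup F_i$ contains a path of at most $T$ edges between the first and last cells of row $i$. This path covers distance at least $L/3$, and its edges shorter than $\rho$ cover at most $L/10$. Its remaining edges therefore have total length at least $L/5$. Each edge belongs to at most $T+1$ of these paths, so Claim 4.1 gives
$$\kappa L/5\le(T+1)\,n\rho^{1-d\mu}\log^3n\le(L/5)\,n\rho^{-d\mu}\log^3n.$$
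This contradicts (5). ∎

## 5 Conclusion

For $2<\tau<3$, the distributed complexity of MST and minimum cut on GIRGs is $\tilde\Theta(n^\zeta)$, and knowing the graph in advance saves at most a polylogarithmic factor. The complexity changes from polylogarithmic to polynomial at $\min\{\tau-2,\alpha-1\}=1/d$, while the diameter is polylogarithmic on both sides.

We have not optimized the powers of $\log n$. It would be interesting to know whether $O(\log n)$ rounds suffice when $d\mu<1$. The range $\tau\ge3$ also remains open. There a cube of volume $V$ no longer contains many vertices of weight $\sqrt V$, and both the distance test and the construction of the clusters depend on such vertices.

## A Deferred Proofs

### Proof of Lemma 2.1.

Fix some vertices with their positions and weights. Count the further vertices that satisfy a condition involving only their own position, their weight and their edges to the fixed vertices. This count is Poisson. A Poisson variable, or a sum of independent indicators, with mean $\nu$ is wop at most $2\nu+\log^2n$. It is wop at least $\nu/2$ if $\nu\ge\log^2n$.

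The Mecke formula allows union bounds over vertices and pairs of vertices. We also take union bounds over the polynomially many cubes with corners on a fixed grid of mesh in $[1/2,1]$. The cubes in (b) and (d) can be approximated from inside and outside by such cubes. We repeatedly use
$$\int\min\{1,s/|y|^d\}^{1+\mu}\,dy=O(s),\qquad\int_{|y|^d\ge V}(s/|y|^d)^{1+\mu}\,dy=O(s^{1+\mu}V^{-\mu}).\tag{6}$$

**(a)** By (1), (6) and $\mathbb EW<\infty$, a vertex of weight $w$ has expected degree $\Omega(\min\{w,n\})$ and $O(w)$. Hence wop all degrees are at most $C_1(w+\log^2n)$, and they are at least $c_1\min\{w,n\}$ when $w\ge\log^3n$. We may take $c_1\le1\le C_1$.

Choose $\gamma>1$ with $\mathbb P[x\le W\le\gamma x]=\Theta(x^{1-\tau})$. Put
$$\gamma_1=2C_1,\qquad\gamma_3=\gamma_1/c_1,\qquad\gamma_2=2C_1\gamma\gamma_3,\qquad\gamma_4=\gamma_2/c_1.$$
Let $H_j^-$ be the set of vertices with weight in $[\gamma_3\omega_j,\gamma\gamma_3\omega_j]$, and $H_j^+$ the set with weight in $[\omega_j,\gamma_4\omega_j]$. The degree bounds give
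$$H_j^-\subseteq H_j\subseteq H_j^+,$$
and they give the assertion about weights below $\omega_0$.

Both $H_j^\pm$ are Poisson processes of intensity $\Theta(\omega_j^{1-\tau})$. We prove upper bounds for $H_j^+$ and lower bounds for $H_j^-$, which removes the dependence of $H_j$ on the edges. By (6), a vertex $v$ has $O(w_v\omega_j^{2-\tau})$ neighbours in $H_j^+$ in expectation. This proves (a).

**(b)** The expected numbers of points of $H_j^\pm$ in $\Phi$ are $\Theta(\operatorname{vol}(\Phi)\,\omega_j^{1-\tau})$, which is $\Omega(\log^6n)$. By (1), each point of $H_j^-\cap\Phi$ is adjacent to the given vertices with probability at least $c^2$. Concentration proves (b).

**(c)** Fix distinct $u\in H_{j-1}^+\cup H_j^+$ and $a\in H_j^+$; the case $u=a$ is trivial. Put $\rho^d=w_u\omega_j=O(V_j)$ and $\nu=\rho^d\omega_j^{1-\tau}$. Then $\nu\ge m_j/B^{d/2}\ge\log^3n$. All implicit constants in this part are independent of $B$ and $K$.

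By (1) and (6), wop $u$ has $\Theta(\nu)$ neighbours in each of $H_j^\pm$.

Suppose $|u-a|\le r_j/2$. Each point of $H_j^-$ within $\min\{\rho,r_j/2\}$ of $u$ is adjacent to both $u$ and $a$ with probability at least $c^2$. So wop there are $\Omega(\nu)$ common neighbours. This determines $\eta$.

Suppose $|u-a|>Kr_j$. Every common neighbour is at distance at least $Kr_j/2$ from $u$ or from $a$. By (6), the expected number of the first kind in $H_j^+$ is $O(\nu K^{-d\mu})$. By (1), the expected number of the second kind is $O(\nu K^{-d(1+\mu)})$. For large $K$, the fraction of common neighbours is therefore wop below $\eta$.

**(d)** Condition on positions and weights, so that the edges are independent. There are $O(\Pi)$ pairs from $H_0^+$ in the two cubes. A pair at distance at least $r_j$ is an edge with probability $\tilde O(V_j^{-1-\mu})$. This gives the upper bound.

For the second assertion, there are $\Omega(\Pi/V_0^2)$ pairs from $H_0^-$, because $\omega_0^{\tau-1}\le V_0$. Each is an edge with probability $\Omega(\rho^{-d(1+\mu)})$. The expected number of edges is $\Omega(V_0)$, so wop there is one.

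**(e)** For each power of two $x\in[1,L]$, fix a tessellation by cubes of side in $[x/2,x]$, and put $V=x^d$. We first show that, for each cube $\Phi$ of this tessellation, the edges longer than $x$ with an endpoint in $\Phi$ have a vertex cover of size $\tilde O(V^{1-\mu})$.

Put into the cover all vertices of $\Phi$ with weight above $\sqrt V$. There are wop $\tilde O(V^{(3-\tau)/2})=\tilde O(V^{1-\mu})$ of them. For each remaining edge, take its other endpoint, which lies outside $\Phi$. Given the vertices of $\Phi$, the number of these endpoints is Poisson. By (1), (4) and (6), its mean is
$$O\Big(V^{-\mu}\log n\sum_{u\in\Phi,\ w_u\le\sqrt V}w_u^{1+\mu}\Big).$$
Wop, $\Phi$ has $O(Vw^{-1-\mu}+\log^2n)$ vertices with weight in $[w,2w)$, for every dyadic $w$. Since $w^{1+\mu}\le V$ for $w\le\sqrt V$, the sum is $\tilde O(V)$. This proves the bound for $\Phi$.

Now take any cube of side $r$. It has $\tilde O(r^{d-1})$ vertices within distance $1$ of its complement, and we put them all into the cover. For each dyadic $x\le r$, its points at distance in $(x,2x]$ from the complement are covered by $O((r/x)^{d-1})$ cubes of the tessellation for $x$. Edges from these points to the complement are longer than $x$. The total size of the cover is therefore
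$$\tilde O\Big(r^{d-1}+\sum_{x}(r/x)^{d-1}x^{d(1-\mu)}\Big)=\tilde O(\operatorname{cap}(r)).\qquad∎$$

### Proof of Lemma 2.2.

Put $\Delta=\gamma_2\omega_0$, and let $G'$ be the subgraph induced by the vertices of degree at most $\Delta$. Call a vertex *light* if its weight is below $\omega_0$. All light vertices and all terminals belong to $G'$. By Lemma 2.1(b), every non-light vertex has a terminal neighbour.

Vertices outside $G'$ are anchored by an edge to a terminal. Each terminal receives at most $\Delta$ such edges.

Every vertex of $G'$ starts an independent random walk. In each step, the walk crosses each incident edge of $G'$ with probability $1/(2\Delta)$, and otherwise stays where it is. It stops at a terminal, or after $t=\tilde O(1)$ steps. If it reaches a terminal, its starting vertex is anchored and is informed by retracing the walk.

Without stopping, the transition matrix is doubly stochastic. So at each step, the expected number of active walks at a vertex is at most $1$. Wop there are $O(\log^2n)$ active walks at every vertex at every step. This gives the bounds on time and on visits.

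It remains to show that wop all walks succeed in every component of $G'$ with at least $s_0$ vertices. This suffices, since a connected set of $s_0$ vertices either contains a vertex outside $G'$ or lies in such a component.

For the analysis, expose only the light vertices and the edges between them. Wop this graph has maximum degree at most $\Delta$, and every cell of a fixed grid of mesh in $[1/2,1]$ contains $O(\log^2n)$ of its vertices.

Partition each of its components with at least $s_0$ vertices into connected *pieces* of size between $s_0$ and $(\Delta+2)s_0$. To do so, repeatedly cut a lowest subtree with at least $s_0$ vertices off a rooted spanning tree, and merge the remainder into the last piece.

A piece occupies $\Omega(s_0/\log^2n)$ cells. The process $H_0^-$ is independent of what has been exposed, and each of its points in an occupied cell is adjacent to the piece with probability at least $c$. So the number of neighbours of the piece in $H_0^-$ is Poisson with mean
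$$\Omega(s_0\,\omega_0^{1-\tau}/\log^2n)=\Omega(V_0/\log^2n).$$
Hence wop every piece is adjacent to a terminal.

Fix a component of $G'$ with at least $s_0$ vertices. Join each of its vertices to a terminal by a path in $G'$, as follows.

- A non-light vertex uses a single edge.
- A vertex in a piece travels inside the piece, and then to an adjacent terminal.
- Any other vertex lies in a light component with fewer than $s_0$ vertices. It travels inside that component to a non-light neighbour in $G'$, and then to a terminal.

These paths have length $\tilde O(1)$. Since degrees in $G'$ are at most $\Delta$, each edge lies on $\tilde O(1)$ of them. By Cauchy–Schwarz, every function $\varphi$ on the component that vanishes on terminals satisfies
$$\sum_v\varphi(v)^2\le\tilde O(1)\sum_{uv\in E(G')}(\varphi(u)-\varphi(v))^2.$$

The transition matrix of the walk killed at terminals is symmetric and positive semidefinite. The last inequality bounds its norm by $1-1/\tilde O(1)$. A walk therefore survives $t$ steps with probability at most $O(\sqrt n)\,(1-1/\tilde O(1))^t$. This is $n^{-\omega(1)}$ for a sufficiently large polylogarithmic $t$. ∎
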